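\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\q}{\mathbf q}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ep}{E_{\rm path}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Fermionic partition functions for periodic box-ball systems\\
of arbitrary rank and capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuniba and Takagi found the energy generating function of a level set of the
periodic $sl_2$ box-ball system with boxes of capacity one. We find it for
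$sl_n$, for arbitrary unequal capacities and for every level set, including
the degenerate ones. The answer is a determinant times a product of
$q$-binomial coefficients, and it also records the energy of the transposed
path. For positive vacancy numbers it gives a $q$-analogue of the
Kuniba--Nakanishi count of Bethe roots.
\end{abstract}

\section{Introduction}
\subsection{Main result}
The subject of this paper is the following fermionic formula
(Theorem \ref{th:main}):
\begin{equation}\label{eq:main}
\sum_{p\in\mathcal P_\mu}t^{\Ep(p^*)}q^{\Ep(p)}
=\det M\;\prod_{v}\q^{g_vv}\;
\prod_{e}\q^{(m_e-1)e^-}\qb{p_e+m_e-1}{m_e-1}_{\q^{d_e}},
\qquad \q^{(x,y)}:=t^xq^y .
\end{equation}

On the left, a \emph{path} $p$ is a filling of $L$ boxes on a ring, of
capacities $\nu_1,\dots,\nu_L$, by the letters $1,\dots,n$. It is thus an
$n\times L$ matrix of nonnegative integers, and $p^*$ is its reflection in the
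antidiagonal. The statistic $\Ep$ is the energy of crystal theory
(Definition \ref{def:energy}). The sum runs over the \emph{level set}
$\mathcal P_\mu$, the paths of a fixed weight with soliton content $\mu$.

On the right, $v$ and $e$ run over the vertices and edges of a plane graph
$G_\mu$, the bounded part of the tropical spectral curve, which is drawn
directly from $\mu$. The edge $e$ starts at $e^-$ and has direction $d_e$,
length $p_e$ and multiplicity $m_e$. For a vertical edge, $p_e$ is a vacancy
number and $m_e$ is a number of solitons. The integers $g_v$ and the matrix
$M$, indexed by the bounded faces, are given in section \ref{ss:pf}.

\subsection{Background and related results}
For $n=2$ and capacity one, the size of a level set was found in
\cite{YYT,KTT}. It equals the number of Bethe roots with the corresponding
string content in the crystal limit, computed by Kuniba and Nakanishi
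\cite{KN1,KN2}. Kuniba and Takagi \cite{KT} refined this count by the energy
(Theorem \ref{th:KT}). The unweighted count was extended to $n=2$ and equal
capacities, under a condition on the content, by Kuniba and Sakamoto
\cite{KS}. Its analogue in higher rank was proposed in \cite{KTk,KT2}. We know
of no earlier formula for the energy of a level set beyond that of \cite{KT}.

Our proof uses separated variables in place of rigged configurations, and
draws on the following work. Tropical spectral curves were brought to periodic
automata in \cite{IT,Iw}, and lattice path descriptions of the conserved
quantities in \cite{MIT}. Lemma \ref{lem:bir} is an instance of classical
inverse spectral theory \cite{MM,GGK}. Lemma \ref{lem:jac} is the volume
version of a Poisson property conjectured in \cite{GK} and proved for standard
triangles in \cite{GI}. Proposition \ref{pr:bij} follows the principle by
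which skeleta of Hilbert schemes are computed in \cite{BM}; see also \cite{Ge}
on tropicalizing the inverse spectral transform. The rational lift of the
energy was studied by Lam and Pylyavskyy \cite{LP}. Lemma \ref{lem:cramer} is
a form of the tropical Cramer rule \cite{RST}. Section \ref{sec:sum} rests on
break divisors \cite{ABKS} and their planar bijection with spanning trees
\cite{Yu}; compare K\'alm\'an's determinant for hypertrees \cite{Ka}. We prove
the versions of these tools that we need.

\subsection{Comparison with earlier results and layout of the paper}
\begin{center}
\begin{tabular}{l|c|c|c|c}
 & rank & capacities & level sets & statistics\\ \hline
\cite{KT} & $n=2$ & all $1$ & all & $\Ep(p)$\\
\cite{KS} & $n=2$ & equal & restricted & none\\
\cite{KT2} (conjectural) & any & all $1$ & restricted & none\\
eq.~\eqref{eq:main} & any & arbitrary & all & $\Ep(p)$, $\Ep(p^*)$
\end{tabular}
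\end{center}
The step that makes the weighted count possible is Theorem \ref{th:stat}: a
path is encoded by a multiset of points on its tropical curve, and the two
energies are the two coordinates of the sum of these points. The second
statistic refines \cite{KT} even for $n=2$ and capacity one. In the
degenerate cases the Bethe root count needs correction already at $q=t=1$,
and multiplicities of solitons can be fractional (Examples \ref{ex:perm} and
\ref{ex:deg}). Boxes are one-row crystals throughout.

Section \ref{sec:old} recalls the earlier formulas. Section \ref{sec:ca}
defines the automaton, states Theorem \ref{th:main}, and derives from it a
$q$-analogue of the Kuniba--Nakanishi formula and the result of \cite{KT}.
Sections \ref{sec:bij} and \ref{sec:sum} contain the proof.

\section{Fermionic expressions known earlier}\label{sec:old}
Fix $n\ge2$, capacities $\nu\in\Z_{\ge0}^L$ and a weight
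$\omega\in\Z_{\ge0}^n$ with $\sum\nu_j=\sum\omega_i>0$. Let
$\mu=(m^{(a)}_l)_{1\le a<n,\,l\ge1}$ be a finitely supported family of
nonnegative rational numbers. For real $x\ge0$ put
\begin{gather*}
E^{(0)}(x)=\sum_j\min(x,\nu_j),\qquad
E^{(a)}(x)=\sum_l\min(x,l)\,m^{(a)}_l,\qquad E^{(n)}(x)=0,\\
y_a=E^{(a-1)}-E^{(a)}\quad(1\le a\le n),\qquad
p^{(a)}=y_a-y_{a+1}\quad(1\le a<n).
\end{gather*}
If the $m^{(a)}_l$ are integers, $\mu$ is a tuple of Young diagrams, the
$a$-th having $m^{(a)}_l$ rows of length $l$, and the $p^{(a)}(l)$ are its
vacancy numbers. Let $\mathcal H=\{(a,l)\mid m^{(a)}_l>0\}$ and let $(C_{ab})$
be the Cartan matrix of $sl_n$. The Bethe root count of \cite{KN2} is
\begin{equation}\label{eq:KN}
\det_{\mathcal H}\Bigl(\delta_{ab}\delta_{lk}\,p^{(a)}(l)
+C_{ab}\min(l,k)\,m^{(b)}_k\Bigr)
\prod_{(a,l)\in\mathcal H}\frac1{m^{(a)}_l}
\binom{p^{(a)}(l)+m^{(a)}_l-1}{m^{(a)}_l-1}.
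\end{equation}
We write $[k]=(1-q^k)/(1-q)$, and $\qb{k}{m}_z$ for the Gaussian binomial
coefficient in base $z$. The base is omitted when it is $q$.

\begin{theorem}[\cite{KT}]\label{th:KT}
Let $n=2$, $\nu=(1,\dots,1)$, $\omega_1\ge\omega_2$, and let $\mu$ be a
diagram of size $\omega_2$ with $m_i$ rows of length $\ell_i$, where
$\ell_1>\dots>\ell_s$. Put $E_i=E^{(1)}(\ell_i)$, $p_i=L-2E_i$ and
$\psi=\sum_im_iE_i-E_1$. Then
\[
\sum_{p\in\mathcal P_\mu}q^{\Ep(p)}
=q^{\psi}\frac{[L]}{[m_1]}\qb{p_1+m_1-1}{m_1-1}
\prod_{i=2}^s\qb{p_i+m_i-1}{m_i}.
\]
\end{theorem}

\section{The periodic automaton and its partition functions}\label{sec:ca}
\subsection{The periodic box-ball system}
Let $B_l=\{u\in\Z_{\ge0}^n\mid\sum u_i=l\}$, where $u_i$ counts the letter $i$
and indices are read modulo $n$. A path is an element $p=b_1\dots b_L$ of
$B_{\nu_1}\times\dots\times B_{\nu_L}$ with $\sum_jb_j=\omega$. We view it as
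the matrix $(b_{ij})$ with columns $b_j$. The combinatorial $R$ map
$R(u,b)=(\tilde b,\tilde u)$ and the local energy $H$ are given by
\cite{HHIKTT}
\begin{equation}\label{eq:R}
\begin{gathered}
\tilde u_i=u_i+Q_i-Q_{i-1},\qquad \tilde b_i=b_i+Q_{i-1}-Q_i,\qquad
H(u,b)=Q_0,\\
Q_i=\min_{1\le k\le n}\Bigl(\sum_{r=1}^{k-1}u_{i+r}
+\sum_{r=k+1}^{n}b_{i+r}\Bigr).
\end{gathered}
\end{equation}
A \emph{carrier} $u\in B_l$ is moved through $p$ from left to right by $R$.
If it comes out unchanged, the path left behind is a time evolution of $p$.

\begin{definition}[Energies of a path]\label{def:energy}
Put $b_j^{(j+1)}=b_j$ and $R(b_j^{(k)},b_k)=(\,\cdot\,,b_j^{(k+1)})$. Then
\[
\Ep(p)=\sum_{1\le j<k\le L}H(b_j^{(k)},b_k).
\]
The path $p^*$ has $L$ letters, $n$ boxes and entries
$b^*_{ji}=b_{n+1-i,\,L+1-j}$.
\end{definition}
For equal capacities $R(u,b)=(u,b)$, so $\Ep(p)=\sum_jjH(b_j,b_{j+1})$. For
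capacity one this is the sum of the positions of the ascents, as in \cite{KT}.

We shall use the rational lift of \eqref{eq:R} \cite{Ya}. For $n$-tuples of
variables $U,Y$ put $\pi(U)=\prod_i U_i$ and
\[
K_i(U,Y)=\sum_{k=1}^nU_{i+1}\cdots U_{i+k-1}Y_{i+k+1}\cdots Y_{i+n},\qquad
\tilde U_i=U_i\frac{K_i}{K_{i-1}},\qquad \tilde Y_i=Y_i\frac{K_{i-1}}{K_i}.
\]
Tropicalization, $(+,\times)\to(\min,+)$, returns \eqref{eq:R}. Let
$\Lambda(Y)$ be the $n\times n$ matrix with diagonal $Y$, with ones just above
the diagonal, with $z$ in position $(n,1)$, and with zeros elsewhere. The
telescoping identity $U_iK_i-Y_iK_{i-1}=\pi(U)-\pi(Y)$ gives
$\tilde Y_i+\tilde U_{i+1}=U_i+Y_{i+1}$, whence
\begin{equation}\label{eq:lax}
\Lambda(U)\Lambda(Y)=\Lambda(\tilde Y)\Lambda(\tilde U),\qquad
\det\Lambda(Y)=\pi(Y)-(-1)^nz .
\end{equation}
At $z=(-1)^n\pi(U)$ the kernel of $\Lambda(U)$ is spanned by the column
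$\phi(U)=(1,-U_1,U_1U_2,\dots)^T$. By \eqref{eq:lax} this kernel contains
$\Lambda(Y)\phi(\tilde U)$, whose first entry is $Y_1-\tilde U_1$. Therefore
\begin{equation}\label{eq:ker}
\Lambda(Y)\phi(\tilde U)=\frac{\pi(Y)-\pi(U)}{K_0(U,Y)}\,\phi(U)
\qquad\text{at } z=(-1)^n\pi(U).
\end{equation}

\subsection{Soliton content}
A returning carrier need not exist, so we define the conserved quantities by
a rule that applies to all paths. Place $n-a$ walkers on distinct sites of
$\Z/n\Z$. When the box $b$ is read, a walker at $i$ either stays, at cost
$b_i$, or steps to $i+1$. The step $n\to1$ costs $x$ and the other steps are
free. The walkers must again occupy distinct sites. Let $C(b)$ be the min-plus
matrix of least costs, indexed by the sets of occupied sites, and let
$C(p)=C(b_1)\odot\dots\odot C(b_L)$ be the min-plus product. Define
\begin{equation}\label{eq:Ea}
E^{(a)}_p(x)=\lim_{h\to\infty}\frac1h
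\bigl(\text{least entry of }C(p)^{\odot h}\bigr),
\end{equation}
the least mean cost per lap. It is concave in $x$, and it agrees with
$E^{(a)}$ for $a=0,n$.

\begin{lemma}\label{lem:cons}
{\rm(i)} Suppose a returning carrier $u\in B_l$ turns $p$ into $p'$. Then
$E^{(a)}_{p'}=E^{(a)}_p$ for all $a$, and $E^{(1)}_p(l)$ is the sum of the $L$
local energies met by the carrier.

{\rm(ii)} Appending a box of capacity zero changes none of $\Ep(p)$,
$\Ep(p^*)$ and $E^{(a)}_p(x)$, $x\ge0$.
\end{lemma}
\begin{proof}
For $k=n-a$ and $z=(-1)^{k-1}\zeta$, the $k\times k$ minors of $\Lambda(Y)$
have nonnegative coefficients in $Y,\zeta$ and tropicalize to the entries of
$C(b)$. So \eqref{eq:lax} and the Cauchy--Binet formula give
$C(u)\odot C(b)=C(\tilde b)\odot C(\tilde u)$.

(i) We get $C(u)\odot C(p)^{\odot h}=C(p')^{\odot h}\odot C(u)$. As $C(u)$
has a finite diagonal, the limits \eqref{eq:Ea} agree. Next, \eqref{eq:ker}
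says that $\operatorname{adj}\Lambda(Y)\,\phi(U)=K_0\,\phi(\tilde U)$. The
signs of the cofactors cancel those in $\phi$. For $a=1$ and $x=l$,
tropicalization gives $\rho(u)\odot C(b)=H(u,b)+\rho(\tilde u)$, where
$\rho(u)$ has the entry $u_1+\dots+u_{i-1}$ at the complement of $\{i\}$. Thus
$\rho(u)$ is a finite eigenvector of $C(p)$ whose eigenvalue is the sum of the
local energies.

(ii) We have $H(u,0)=0$ and $R(u,0)=(0,u)$. Hence $\Ep(p)$ is unchanged and
$C(0)$ commutes with every $C(b)$. Since $C(0)$ is nonnegative with zero
diagonal, multiplication by it preserves least entries. Finally $p^*$ only
acquires an unused letter. The one new term of each $Q_i$ is at least as large
as an adjacent term, so $R$ and $H$ are unaffected.
\end{proof}
For $n=2$ and capacity one, (i) shows that $E^{(1)}_p(l)$ is the quantity by
which the soliton content is defined in \cite{KT}.

\begin{definition}\label{def:content}
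The family $\mu$ is a \emph{soliton content} for $(\nu,\omega)$ if the
following hold.
\begin{itemize}
\item[(C1)] $p^{(a)}(x)\ge0$ for all $a$ and $x\ge0$, and for large $x$ the
sequence $(y_a(x))_a$ is a rearrangement of $\omega$.
\item[(C2)] The concave function
\[
F_\mu(x,y)=\sum_{a=1}^n\min(y,y_a(x))=\min_{0\le a\le n}(E^{(a)}(x)+ay)
\qquad(x\ge0)
\]
has affine pieces with integer coefficients, and the vertices of its corner
locus lie in $\Z^2$.
\end{itemize}
\end{definition}
The corner locus consists of the graphs of $y_1,\dots,y_n$ and the vertical
\emph{rungs} from $(l,y_{a+1}(l))$ to $(l,y_a(l))$, $(a,l)\in\mathcal H$. We
count the origin as a vertex. For integer $m^{(a)}_l$, (C2) follows from (C1),
which is the usual admissibility of a configuration. In section \ref{ss:image}
we show:

\begin{proposition}\label{pr:content}
For every path $p$ there is a unique soliton content $\mu$ such that
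$E^{(a)}_p(x)=E^{(a)}(x)$ for all $a$ and all $x\ge0$.
\end{proposition}
The level set $\mathcal P_\mu$ is the set of paths with content $\mu$.

\subsection{The partition function on a level set}\label{ss:pf}
Let $G=G_\mu$ be the plane graph formed by the vertices and the bounded edges
of the corner locus. For an oriented edge $e$ from $e^-$ to $e^+$, write
$e^+-e^-=p_ed_e$ with $p_e\ge1$ and $d_e\in\Z^2$ primitive. Let $m_e$ be the
greatest common divisor of the components of the jump of $\nabla F_\mu$ across
$e$. For a vertex $v\ne0$, let $g_v$ be the number of interior lattice points
of the convex hull of the gradients of $F_\mu$ around $v$. Put
\[
A_e=\q^{(m_e-1)e^-}\qb{p_e+m_e-1}{m_e-1}_{\q^{d_e}},\qquad
r_e=\frac{\q^{e^-}-\q^{e^+}}{1-\q^{m_ed_e}} .
\]
The factor $A_e$ does not depend on the orientation. For bounded faces
$f\ne f'$ of $G$ put
\[
M_{ff}=\sum_{e:\ f\text{ on the left}}r_e,\qquad
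M_{ff'}=-\sum_{e:\ f\text{ on the left},\ f'\text{ on the right}}r_e .
\]
An empty determinant is $1$.

Let $\Omega(\mu)$ be the set of multisets $D$ of lattice points that can be
obtained as follows. Choose a spanning tree $T$ of $G$. On each closed edge
$e$ choose a multiset $D_e$ of lattice points, of size $m_e-1$ if $e\in T$ and
$m_e$ if $e\notin T$. Take the union of the $D_e$ and of $g_v$ copies of each
vertex $v\ne0$. Write $\q^D=\prod_{P\in D}\q^P$. In section \ref{sec:sum} we
show:

\begin{lemma}\label{lem:sum}
$\displaystyle\sum_{D\in\Omega(\mu)}\q^D
=\det M\,\prod_{v\ne0}\q^{g_vv}\prod_eA_e$.
\end{lemma}
Theorems \ref{th:stat} and \ref{th:image} give a bijection
$\mathcal P_\mu\to\Omega(\mu)$ that carries $t^{\Ep(p^*)}q^{\Ep(p)}$ to
$\q^D$. Together with the lemma, this proves the main result.

\begin{theorem}\label{th:main}
For all $n,\nu,\omega$ and every soliton content $\mu$, the level set
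$\mathcal P_\mu$ is nonempty and
\[
\sum_{p\in\mathcal P_\mu}t^{\Ep(p^*)}q^{\Ep(p)}
=\det M\,\prod_{v\ne0}\q^{g_vv}\prod_eA_e .
\]
\end{theorem}

\begin{example}\label{ex:perm}
Let $n=3$ and $\nu=\omega=(1,1,1)$. The paths $231,312,123$ have
$m^{(1)}_1=2$ and $m^{(2)}_1=1$. Here $G$ is one edge of multiplicity $3$ from
$0$ to $v=(1,1)$, and $g_v=1$. The formula gives $tq(1+tq+t^2q^2)$. The paths
$321,132,213$ have $m^{(1)}_2=1$ and $m^{(2)}_2=\frac12$. Now $G$ is the
triangle with vertices $(0,0),(2,1),(1,2)$, and the formula gives
$1+t^2q+tq^2$. In both cases the monomials are those of the listed paths, in
order.
\end{example}

\begin{example}\label{ex:deg}
Let $n=2$ and $\nu=\omega=(l,l)$. The paths $(k,l-k)(l-k,k)$, $0\le k\le l$,
have energy $k$ and content $m^{(1)}_l=1$. The graph is one edge of
multiplicity $2$ from $0$ to $(l,l)$, and at $t=1$ the formula gives $[l+1]$.
The number \eqref{eq:KN} is $2l$ instead.
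\end{example}

\subsection{Two specializations}
Put $N^{(a)}_l=\sum_{k\ge l}m^{(a)}_k$. For $1\le c\le n$ define a
$q$-analogue of the integer $l$ by
\[
\langle l\rangle_c=\sum_{k=1}^lq^{E^{(c-1)}(k)-E^{(c)}(k-1)} .
\]

\begin{corollary}\label{cor:KN}
Let $\mu$ be an integral soliton content with $p^{(a)}(l)>0$ for all
$(a,l)\in\mathcal H$. Then
\[
\sum_{p\in\mathcal P_\mu}q^{\Ep(p)}
=\det\mathcal F\prod_{(a,l)\in\mathcal H}
q^{(m^{(a)}_l-1)y_{a+1}(l)-N^{(a)}_l}
\qb{p^{(a)}(l)+m^{(a)}_l-1}{m^{(a)}_l-1},
\]
where $\mathcal F$ is the symmetric matrix indexed by $\mathcal H$ with entries
\[
\mathcal F_{al,bk}=\delta_{ab}\delta_{lk}\,q^{N^{(a)}_l+y_{a+1}(l)}
\frac{[p^{(a)}(l)]}{[m^{(a)}_l]}
+\sum_{c=1}^n(\delta_{ca}-\delta_{c,a+1})(\delta_{cb}-\delta_{c,b+1})
\langle\min(l,k)\rangle_c .
\]
At $q=1$ the right hand side is \eqref{eq:KN}.
\end{corollary}
\begin{proof}
The function $p^{(a)}$ is nonnegative, and it is concave away from the $l$
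with $(a,l)\in\mathcal H$. So it is positive for $x>0$, unless $y_a$ and
$y_{a+1}$ both vanish identically, in which case they contribute nothing to
$G$. Hence all $g_v$ vanish, the nonvertical edges have multiplicity one and
integer slope, and the rung $(a,l)$ has length $p^{(a)}(l)$ and multiplicity
$m^{(a)}_l$. Label each bounded face by the rung on its right.

Set $t=1$ and let $N_f=\partial F_\mu/\partial x$ on the region $f$. On the
face $(a,l)$ this is $N^{(a)}_l$. If $f$ and $f'$ lie to the left and right of
$e$, reversing $e$ multiplies $r_e$ by $\q^{m_ed_e}=q^{N_f-N_{f'}}$. So the
weight $q^{N_f}r_e$ does not depend on the orientation, and
$(q^{N_f}M_{ff'})$ is the Gram matrix of the face boundaries for the diagonal
form on edges with these weights. A rung has the weight shown in the first
term of $\mathcal F$. The part of the graph of $y_c$ over $[k-1,k]$
contributes $q^{E^{(c-1)}(k)-E^{(c)}(k-1)}$. Replace the face $(a,l)$ by the
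union of the faces $(a,k)$ with $k\le l$. This change of basis is
unitriangular, and the new Gram matrix is $\mathcal F$.
\end{proof}

\begin{example}
Let $n=3$, $\nu=(1,\dots,1)$, $L\ge6$, $m^{(1)}_1=3$ and $m^{(2)}_1=1$. Then
\[
\mathcal F=\begin{pmatrix}q^L+q^3+q^5[L-5]/[3]&-q^3\\-q^3&q[3]\end{pmatrix},
\qquad \sum_{p\in\mathcal P_\mu}q^{\Ep(p)}=q^4[L]\qb{L-3}{2}.
\]
For $L=6$ and $\omega=(3,2,1)$ the level set consists of the rotations of
$112312$, $112123$ and $121213$. Their energies are $\{4,7,7,7,10,10\}$,
$\{5,5,8,8,8,11\}$ and $\{6,6,6,9,9,9\}$, in agreement with $q^4[6][3]$.
\end{example}

\begin{proof}[Derivation of Theorem \ref{th:KT}]
Set $t=1$. If $\mu=(1^{L/2})$, then $G$ is one edge of multiplicity $2$ from
$0$ to $v=(1,L/2)$, with $g_v=L/2-1$. We get $q^\psi(1+q^{L/2})$, as required.

Otherwise $G$ is a ladder with $s$ faces, and
\[
\prod_v\q^{g_vv}\prod_eA_e=\prod_{i=1}^sq^{(m_i-1)E_i}\qb{p_i+m_i-1}{m_i-1}.
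\]
(If $p_1=0$, the first rung is a vertex with $g_v=m_1-1$, which gives the same
factor.) Put $N_i=m_1+\dots+m_i$, $\delta_i=q^{E_i}(1-q^{p_i})$ and
$\delta_{s+1}=1-q^L$. The matrix $M$ is tridiagonal, with
\[
M_{i,i-1}=\frac{-\delta_i}{1-q^{m_i}},\qquad
M_{i,i+1}=\frac{-q^{m_{i+1}}\delta_{i+1}}{1-q^{m_{i+1}}},\qquad
M_{ii}=\frac{\delta_{i+1}-\delta_i}{1-q^{N_i}}+\frac{\delta_i}{1-q^{m_i}}
-M_{i,i+1},
\]
where $M_{s,s+1}=0$. By induction on $i$, the pivots of Gaussian elimination
are
\[
\frac{\delta_{i+1}(1-q^{N_{i+1}})}{(1-q^{N_i})(1-q^{m_{i+1}})}\quad(i<s),
\qquad\frac{1-q^L}{1-q^{N_s}}\quad(i=s).
\]
So $\det M=\frac{[L]}{[m_1]}\prod_{i\ge2}q^{E_i}\frac{[p_i]}{[m_i]}$, and the
formula follows.
\end{proof}

\section{A statistics preserving bijection between paths and multisets of
points}\label{sec:bij}
Boxes of capacity zero affect neither side of Theorem \ref{th:main}, by Lemma
\ref{lem:cons}(ii). We may therefore assume from now on that
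\[
\gcd(n,L)=1,\qquad \nu_L=0 .
\]
Let $\Delta$ be the set of lattice points of the triangle with corners
$(0,0)$, $(L,0)$, $(0,n)$. Its boundary points all lie on the axes. The set
$\Delta^\circ$ of its interior points has $g=(n-1)(L-1)/2$ elements.

\subsection{Direct scattering transform}
For an $n\times L$ matrix $X$ with columns $X_j$ put
\[
\Lambda_j=\Lambda(X_j),\quad W=\Lambda_1\cdots\Lambda_L,\quad
f(z,w)=\det(w-W),\quad \kappa_i=\prod_jX_{ij},\quad\pi_j=\prod_iX_{ij}.
\]
If $X_{ij},z,w$ have degrees $1,n,L$, then $f$ is homogeneous of degree $nL$.
So $f=\sum_{u\in\Delta}f_uz^{u_1}w^{u_2}$, with leading part $w^n-z^L$. We have
\begin{equation}\label{eq:bd}
f(0,w)=\prod_i(w-\kappa_i),\qquad f(z,0)=(-1)^n\prod_j(\pi_j-(-1)^nz).
\end{equation}
Thus the sum $f_\partial$ of the boundary terms of $f$ depends only on
$(\kappa,\pi)$.

Let $\mathcal N$ be the module of row vectors of length $n$ with entries
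polynomial in $z$, on which $w$ acts as right multiplication by $W$. It has a
basis $\epsilon_0,\epsilon_1,\dots$, where $\epsilon_0,\dots,\epsilon_{n-1}$
are the unit vectors and $\epsilon_{\alpha+n}=z\epsilon_\alpha$. Then
$\epsilon_\alpha\Lambda(Y)=\epsilon_{\alpha+1}+Y_{\alpha+1}\epsilon_\alpha$.
Call $\epsilon_d+(\text{lower terms})$ \emph{monic of degree} $d$.

By the Cayley--Hamilton theorem, the submodule $\mathcal N_0$ generated by
$\epsilon_0$ is spanned by the \emph{monomials} $z^iw^a\epsilon_0$ with
$0\le i<L$, $a\ge0$. These are monic of the distinct degrees $ni+La$. Exactly
$g$ nonnegative integers, the \emph{gaps}, are not of this form. So
$\mathcal N/\mathcal N_0$ has a basis indexed by the gaps, in which $z$ and
$w$ act by commuting matrices polynomial in $X$. Their joint eigenvalues
$(z_k,w_k)$, $1\le k\le g$, lie on the curve $f=0$. We obtain a morphism
\[
\sigma:(\C^*)^{nL}\to\mathcal K\times\operatorname{Sym}^g\C^2,\qquad
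X\mapsto\bigl(\kappa,\pi,\{(z_k,w_k)\}\bigr),
\]
where $\mathcal K$ is the torus $\prod\kappa_i=\prod\pi_j$. Both sides have
dimension $nL$.

With indices of $X$ read periodically, the elements
$\psi_{\alpha\beta}=\epsilon_\alpha\Lambda_{L-\beta+1}\cdots\Lambda_L$
$(\alpha,\beta\ge0)$ satisfy
\begin{equation}\label{eq:pres}
\psi_{\alpha,\beta+1}-\psi_{\alpha+1,\beta}
=X_{\alpha+1,L-\beta}\,\psi_{\alpha\beta},\qquad
\psi_{\alpha+n,\beta}=z\psi_{\alpha\beta},\qquad
\psi_{\alpha,\beta+L}=w\psi_{\alpha\beta}.
\end{equation}
These relations present $\mathcal N$, since they reduce every element to a
linear combination of the $\psi_{\alpha0}=\epsilon_\alpha$.

\subsection{Inverse scattering transform}
\begin{lemma}\label{lem:bir}
The map $\sigma$ is birational.
\end{lemma}
\begin{proof}
As the dimensions agree, it suffices to construct a rational right inverse.
Take generic $(\kappa,\pi)$ and a generic $\mathcal D=\{(z_k,w_k)\}$. Then
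\eqref{eq:bd} and the $g$ linear equations $f(z_k,w_k)=0$ determine a
polynomial $f$ supported on $\Delta$. Any curve $w^n-z^L+\dots=0$ of this
shape is irreducible, and the interior monomials are linearly independent on
it. So the linear system is nondegenerate for $g$ generic points of any such
curve. Hence our $f$ is generic and $\mathcal D$ is a generic divisor on it.
The affine curve is then smooth, of genus $g$, with one place $\infty$ at
infinity. There $z\sim\eta^{-n}$ and $w\sim\eta^{-L}$ for a local parameter
$\eta$ that is a Laurent monomial in $z,w$.

Let $\mathsf B_i=(0,\kappa_i)$ and $\mathsf A_j=((-1)^n\pi_j,0)$, indexed
periodically. They are the zeros of $z$ and of $w$. Put
\[
\mathcal D_{\alpha\beta}=\mathcal D+(\alpha+\beta)\infty
-(\mathsf B_1+\dots+\mathsf B_\alpha)
-(\mathsf A_L+\dots+\mathsf A_{L-\beta+1}).
\]
The divisors $\mathcal D_{\alpha\beta}-\infty$ have degree $g-1$ and fall into
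finitely many classes. Since $\mathcal D$ is generic, none has a nonzero
section. By Riemann--Roch, $H^0(\mathcal D_{\alpha\beta})$ is spanned by a
unique function $\psi_{\alpha\beta}\sim\eta^{-\alpha-\beta}$. Uniqueness gives
$\psi_{00}=1$ and the last two relations of \eqref{eq:pres}. The difference
$\psi_{\alpha,\beta+1}-\psi_{\alpha+1,\beta}$ lies in
$H^0(\mathcal D_{\alpha\beta})$, so the first relation holds and defines $X$.
The construction can be carried out over the function field of
$\mathcal K\times\operatorname{Sym}^g\C^2$, so $X$ is rational in the data.

The $\psi_{\alpha0}$ form a basis of the functions whose poles on the affine
curve are bounded by $\mathcal D$. This space is therefore the module
$\mathcal N$ of $X$, and $\mathcal N_0$ is the ring of regular functions. So
the joint spectrum on $\mathcal N/\mathcal N_0$ is $\mathcal D$.

The function $\psi_{\alpha\beta}$ has no extra zero at $\mathsf B_{\alpha+1}$
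or $\mathsf A_{L-\beta}$. Otherwise it would be a section of
$\mathcal D_{\alpha+1,\beta}-\infty$ or $\mathcal D_{\alpha,\beta+1}-\infty$.
Hence
\[
X_{\alpha+1,L-\beta}
=\frac{\psi_{\alpha,\beta+1}}{\psi_{\alpha\beta}}(\mathsf B_{\alpha+1})
=-\frac{\psi_{\alpha+1,\beta}}{\psi_{\alpha\beta}}(\mathsf A_{L-\beta}).
\]
Multiplying over a period in $\beta$, or in $\alpha$, shows that $X$ has row
products $\kappa$ and column products $\pi$.
\end{proof}

List $\kappa_1,\dots,\kappa_{n-1}$, the $\pi_j$, the $z_k$ and the $w_k$ as
$Z_1,\dots,Z_{nL}$. By the lemma, $\C(Z)$ is a Galois extension of $\C(X)$
whose group $S_g$ permutes the pairs $(z_k,w_k)$.

For an integer matrix $b$, substitute $X_{ij}=\xi_{ij}\tau^{b_{ij}}$ with
independent indeterminates $\xi_{ij}$. We call this the \emph{generic lift} of
$b$. The $Z_r$ become Puiseux series $\zeta_r\tau^{\gamma_r}+\cdots$ over the
algebraic closure of $\C(\xi)$. We write $\val$ for the lowest exponent of
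$\tau$. On subtraction-free functions of $X$, $\val$ is tropicalization.

\begin{lemma}\label{lem:jac}
$J=\det(\partial\log Z_r/\partial\log X_{ij})$ is a nonzero constant.
\end{lemma}
\begin{proof}
It is nonzero by Lemma \ref{lem:bir}. It is $S_g$-invariant, so it lies in
$\C(X)$. We first show that it has no pole on $(\C^*)^{nL}$.

At a generic point of an irreducible hypersurface in the torus, choose local
coordinates $(\theta,\xi')$ such that $\theta=0$ is the hypersurface. Expand
$Z_r=\zeta'_r\theta^{\gamma'_r}+\cdots$ in Puiseux series. Up to a unit,
$\theta J$ equals
\[
\det\bigl(\theta\partial_\theta\log Z_r,\ \partial_{\xi'}\log Z_r\bigr)
=\det\bigl(\gamma'_r,\ \partial_{\xi'}\log\zeta'_r\bigr)
+(\text{positive powers of }\theta).
\]
Since $J$ has integer order in $\theta$, it suffices to show that the last
determinant vanishes. This is clear if all $\gamma'_r$ are zero. Otherwise, as
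$\kappa_i$ and $\pi_j$ are units, some pair $(z_k,w_k)$ has orders $P\ne(0,0)$.
The function $u\cdot P$ attains its minimum on the triangle along a side or at
a corner. All $f_u$ are regular, and the three corner coefficients are units.
So the lowest order part of $f(z_k,w_k)=0$ involves only $f_\partial$. It is a
nontrivial algebraic relation among the leading terms
$\zeta'_r\theta^{\gamma'_r}$. Their logarithmic Jacobian, which is the
determinant in question, therefore vanishes.

Thus $J$ is a Laurent polynomial. On the generic lift of any $b$,
differentiating term by term gives
\begin{equation}\label{eq:lead}
J=\det(\partial\log\zeta_r/\partial\log\xi_{ij})
+(\text{positive powers of }\tau).
\end{equation}
A Laurent polynomial with $\val J\ge0$ for all $b\in\Z^{nL}$ is constant.
\end{proof}

Let $\Phi(b)$ be the multiset of the points $P_k=(\val z_k,\val w_k)$ for the
generic lift of $b$.

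\begin{proposition}\label{pr:bij}
The map $\Phi$ is a bijection from the integer matrices with row sums $\omega$
and column sums $\nu$ onto the multisets of $g$ points of $\Z^2$. On a generic
lift, the valuation of a Laurent polynomial in $Z$ is the least valuation of
its monomials.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:jac} and \eqref{eq:lead}, the $\zeta_r$ are algebraically
independent. This is the second claim. The elementary symmetric functions of
the $z_k$ are polynomials in $X$, so the sum of the $r$ smallest $\val z_k$ is
an integer for every $r$. The same holds for the $w_k$, hence $P_k\in\Z^2$.
Each $X_{ij}$ is an $S_g$-invariant rational function of $Z$. By the second
claim, $b_{ij}$ is determined by $\omega$, $\nu$ and $\Phi(b)$.

Conversely, let $g$ lattice points be given. Put $Z_r=\zeta_r\tau^{\gamma_r}$
with independent $\zeta_r$, the exponents being prescribed by $\omega$, $\nu$
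and the points. The $X_{ij}$ become Laurent series, whose valuations form an
integer matrix $b$ with the required sums. Their leading coefficients are
algebraically independent, by \eqref{eq:lead} with $X$ and $Z$ exchanged. So
the valuation induced on $\C(X)$ is that of the generic lift of $b$. Its
extensions to $\C(Z)$ are conjugate under $S_g$, so $\Phi(b)$ is the given
multiset.
\end{proof}

\subsection{Preservation of the statistics}
\begin{theorem}\label{th:stat}
For every path $p$ we have
$\sum_{P\in\Phi(p)}P=\bigl(\Ep(p^*),\Ep(p)\bigr)$.
\end{theorem}
\begin{proof}
Define $X_j^{(k)}$ as in Definition \ref{def:energy}, using the rational lift
of $R$. We prove that
\begin{equation}\label{eq:prod}
w_1\cdots w_g=\pm\prod_{j<k}K_0(X_j^{(k)},X_k).
\end{equation}
Taking valuations gives the second coordinate. The presentation
\eqref{eq:pres} and the element $\psi_{00}$ are preserved by the exchange
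$\alpha\leftrightarrow\beta$, $z\leftrightarrow w$, $n\leftrightarrow L$,
$X\leftrightarrow-X^*$. So \eqref{eq:prod} for $-X^*$ computes
$z_1\cdots z_g$, and this gives the first coordinate.

Let $V$ be the space with basis $z^i\epsilon_0$, $0\le i<L$. Let $\delta$ be
the determinant of $V\to\mathcal N/w\mathcal N$, where the target has the
basis $\epsilon_0,\dots,\epsilon_{L-1}$. Let $\mathcal N_{\le d}$ be the span
of $\epsilon_0,\dots,\epsilon_d$, with $d$ large, and consider
\[
\Theta:\mathcal N_{\le d}\oplus V\to\mathcal N_{\le d+L},\qquad
(v',v)\mapsto wv'+v .
\]
Since $w\epsilon_\alpha$ is monic of degree $\alpha+L$, we have
$\det\Theta=\pm\delta$. Now pass to the bases made of the monomials and the
$\epsilon_\alpha$ with $\alpha$ a gap. This change is unitriangular. The map
$\Theta$ sends the monomials of degree at most $d$, together with the basis of
$V$, bijectively onto the monomials of degree at most $d+L$. On the quotients
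it induces the action of $w$ on $\mathcal N/\mathcal N_0$. Hence
$\delta=\pm w_1\cdots w_g$.

To compute $\delta$, define functionals on $\mathcal N$ by
\[
\chi_j(v)=v\big|_{z=(-1)^n\pi_j}\;\phi(X_j^{(L+1)})\qquad(1\le j\le L).
\]
At $z=(-1)^n\pi_j$, repeated use of \eqref{eq:ker} gives
\[
\Lambda_{j+1}\cdots\Lambda_L\,\phi(X_j^{(L+1)})=\lambda_j\,\phi(X_j),\qquad
\lambda_j=\prod_{k>j}\frac{\pi_k-\pi_j}{K_0(X_j^{(k)},X_k)} ,
\]
and $\Lambda_j\phi(X_j)=0$. So $\chi_j$ vanishes on $w\mathcal N$. The vector
$\psi_{0,L-i}=\epsilon_0\Lambda_{i+1}\cdots\Lambda_L$ is monic of degree
$L-i$, and $\chi_j$ takes on it the value $0$ for $i<j$ and $\lambda_j$ for
$i=j$. Therefore
$\det(\chi_j(\epsilon_\alpha))_{0\le\alpha<L}=\pm\prod_j\lambda_j$. On the
other hand, $\chi_j(z^i\epsilon_0)=((-1)^n\pi_j)^i$ is a Vandermonde matrix.
It follows that $\delta\prod_j\lambda_j=\pm\prod_{j<k}(\pi_k-\pi_j)$, which is
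\eqref{eq:prod}.
\end{proof}

\subsection{The image of a level set}\label{ss:image}
Here $b$ denotes an integer matrix with row sums $\omega$ and column sums
$\nu$. Put $c(b)_u=\val f_u$ on its generic lift. By \eqref{eq:bd}, $c=c(b)$
has the boundary values
\begin{equation}\label{eq:cbd}
c_{(i,0)}=\text{sum of the $L-i$ smallest }\nu_j,\qquad
c_{(0,a)}=\text{sum of the $n-a$ smallest }\omega_i .
\end{equation}
For any $c:\Delta\to\mathbb R$ satisfying \eqref{eq:cbd}, put
$F_c(P)=\min_u(c_u+u\cdot P)$, and let $S_c(P)$ be the set of $u$ attaining
the minimum. Identify all boundary points of $\Delta$ to one point $\partial$.
We say that $\{P_1,\dots,P_g\}$ \emph{spans} $c$ if a pair can be chosen in
each $S_c(P_k)$ so that the $g$ pairs form a spanning tree on
$\Delta^\circ\cup\{\partial\}$.

\begin{lemma}\label{lem:cramer}
$\Phi(b)$ spans $c$ if and only if $c=c(b)$.
\end{lemma}
\begin{proof}
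Consider the $g\times(g+1)$ matrix with entries $z_k^{u_1}w_k^{u_2}$ in the
columns $u\in\Delta^\circ$ and $f_\partial(z_k,w_k)$ in the column $\partial$.
By Proposition \ref{pr:bij}, its entries have valuations $a_{ku}=u\cdot P_k$
and $a_{k\partial}=\min_{u\notin\Delta^\circ}(c_u+u\cdot P_k)$. No two of the
$g!$ terms of a maximal minor share a monomial in $Z$. So the valuation of the
minor is the least valuation of a term.

Suppose $\Phi(b)$ spans $c$, and put $c_\partial=0$. Then
$a_{ku}+c_u\ge F_c(P_k)$, with equality on the $k$-th pair. Rooting the tree
at a column $u$ matches the rows with the other columns through such
equalities. So the minor omitting $u$ has valuation
$\sum_kF_c(P_k)-\sum_{u'\ne u}c_{u'}$. Cramer's rule for the equations
$f(z_k,w_k)=0$ now gives $\val f_u=c_u$ for $u\in\Delta^\circ$.

It remains to show that $\Phi(b)$ spans some $c$. Minimize
$\sum a_{ku}x_{ku}$ over nonnegative matrices $x$ with row sums $g+1$ and
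column sums $g$. The support of an optimal vertex is a forest in the bipartite
graph of rows and columns. As $g$ and $g+1$ are coprime, it is a spanning
tree, with $2g$ edges. Each row has at least two nonzero entries, hence
exactly two. Linear programming duality gives numbers $c_u,\rho_k$ with
$c_\partial=0$ and $a_{ku}+c_u\ge\rho_k$, with equality on the support. This
$c$ is spanned.
\end{proof}

Call $c$ \emph{saturated} if every $u\in\Delta$ lies in some $S_c(P)$. Then
\begin{equation}\label{eq:leg}
c_u=\max_P\,(F_c(P)-u\cdot P),
\end{equation}
and $S_c(P)$ contains all lattice points of its convex hull. Every $c(b)$ is
saturated. For interior $u$ this follows from Lemma \ref{lem:cramer}, and for
boundary $u$ from the convexity of the sequences \eqref{eq:cbd}.

\begin{proof}[Proof of Proposition \ref{pr:content}]
Let $c=c(p)$. For rational $x$, put $z=\zeta\tau^x$ with a new indeterminate
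$\zeta$. Let $y_1(x)\ge\dots\ge y_n(x)$ be the valuations of the eigenvalues
of $W$. Factoring $f$ in $w$ gives $F_c(x,y)=\sum_a\min(y,y_a(x))$. The least
valuation of an eigenvalue of $\bigwedge^{n-a}W$ is $y_{a+1}+\dots+y_n$. It is
also the growth rate of the least valuation of an entry of
$(\bigwedge^{n-a}W)^h$. These entries have the valuations $C(p)^{\odot h}$, by
the positivity noted in the proof of Lemma \ref{lem:cons}. So
$E^{(a)}_p=y_{a+1}+\dots+y_n$. By continuity all this extends to real $x$.

We have $c\ge0$ and $c_{(L,0)}=c_{(0,n)}=0$. For $(i,a)\in\Delta$ and $x\le0$,
\begin{equation}\label{eq:neg}
ix+ay\ge\Bigl(1-\frac an\Bigr)Lx+\frac an\,ny\ge\min(Lx,ny).
\end{equation}
So $F_c=\min(Lx,ny)$ for $x\le0$, and $E^{(a)}_p(0)=0$. For large $x$,
\eqref{eq:cbd} gives $F_c=\sum_i\min(y,\omega_i)$.

At a vertex $P$ of the corner locus, $c_u+u\cdot P$ is constant on all lattice
points of a two-dimensional lattice polygon. Their differences generate $\Z^2$
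and $c$ is integral, so $P\in\Z^2$. In particular the $y_a$ break only at
integers. Thus on $x\ge0$ each $E^{(a)}_p$ is concave, linear of rational
slope between integers, zero at $0$ and eventually constant. It has a unique
expansion $\sum_l\min(x,l)m^{(a)}_l$ with $m^{(a)}_l\ge0$, and we have checked
(C1) and (C2).
\end{proof}

\begin{theorem}\label{th:image}
For every soliton content $\mu$ there is an integer $g_0\ge0$ such that
$\Phi$, followed by the removal of $g_0$ copies of the origin, is a bijection
from $\mathcal P_\mu$ onto $\Omega(\mu)$.
\end{theorem}
\begin{proof}
\emph{Step 1: the coefficients attached to $\mu$.}
Extend $F_\mu$ by $\min(Lx,ny)$ for $x\le0$. By (C1), the slope of $E^{(a)}$
at $0$ is convex in $a$. It is at most $L$ for $a=0$ and is $0$ for $a=n$. So
the affine pieces of $F_\mu$ have gradients in $\Delta$, and their constant
terms are nonnegative by concavity. By \eqref{eq:neg}, the extension is the
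minimum of these pieces and $Lx$. Formula \eqref{eq:leg} therefore defines the
unique saturated $c$ with $F_c=F_\mu$, and $c\ge0$. Letting $y\to\infty$ or
$x\to\infty$ shows that $c$ satisfies \eqref{eq:cbd}. As $\nu_L=0$, the
extension adds to the corner locus two rays from the origin. So $G$ is the
bounded part of the corner locus of $F_c$. Define $g_0$ like the other $g_v$.

\emph{Step 2: $\mathcal P_\mu=\{b\mid c(b)=c\}$.}
By the preceding proof and \eqref{eq:leg}, a path has content $\mu$ exactly
when $c(p)=c$. We must show that $c(b)=c$ forces $b\ge0$. Set all entries of
$X$ other than $X_{ij}$ to zero. Then $W-\Lambda(0)^L$ has one nonzero entry,
equal to $X_{ij}$ times a power of $z$. The matrix $\Lambda(0)^L$ is a
weighted $n$-cycle, so no cofactor of $w-\Lambda(0)^L$ vanishes. Hence the
monomial $X_{ij}$ occurs in some $f_u$, and $b_{ij}\ge c_u\ge0$.

By Proposition \ref{pr:bij} and Lemma \ref{lem:cramer}, $\Phi$ now maps
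$\mathcal P_\mu$ bijectively onto the multisets of lattice points that span
$c$.

\emph{Step 3: the multisets that span $c$.}
The convex hulls of the $S_c(P)$ form a subdivision of the triangle, dual to
the corner locus; in particular $G$ is connected. There are three kinds of
points $u\in\Delta^\circ$.
\begin{itemize}
\item[(a)] $g_v$ points lie inside the polygon dual to a vertex $v$. For
these, $u\in S_c(P)$ means $P=v$.
\item[(b)] $m_e-1$ points lie inside the segment dual to an edge $e$ of $G$.
For these, $u\in S_c(P)$ means that $P$ is on the closed edge.
\item[(c)] One point corresponds to each bounded face. For it, $u\in S_c(P)$
means that $P$ is in the closed face.
\end{itemize}
The point $\partial$ corresponds to the outer face of $G$. For $u$ of kind (a)
or (b), fix a corner $u'$ of its polygon or segment. Then $u\in S_c(P)$
implies $u'\in S_c(P)$.

Take a spanning multiset with its tree. For each $u$ of kind (a) or (b) in
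turn, keep the pair at $u$ that leads towards $u'$, and replace $u$ by $u'$ in
the other pairs. The result is again an allowed tree, in which all these $u$
are leaves. The pairs at these leaves account for $g_v$ copies of each $v$ and
$m_e-1$ points on each $e$.

The other pairs form a tree on the faces of $G$, the $k$-th pair joining two
faces that meet at $P_k$. Deleting this pair splits the faces into two
classes. Going round $P_k$, we find an edge of $G$ through $P_k$ whose two
sides lie in different classes. Replace the pair by these two sides. After
doing so for every $k$, we have a spanning tree of the dual graph, with one
point on each edge that it crosses. The edges not crossed form a spanning tree
$T$ of $G$. So the multiset consists of $g_0$ copies of the origin and an
element of $\Omega(\mu)$.

Conversely, given $T$ and $(D_e)$, use one point of $D_e$ to join the two
sides of each $e\notin T$. Use the remaining points to join each $u$ of kind
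(a) or (b) to $u'$. This is a tree, so the multiset spans $c$.
\end{proof}

\section{Configuration sums over multisets of points}\label{sec:sum}
An element of $\Omega(\mu)$ usually arises from several choices of $T$ and
$(D_e)$. We select one of them. Given a spanning tree $T$ of a plane graph,
orient each $e\notin T$ so that the cycle in $T\cup\{e\}$ runs
counterclockwise. The following fact is known \cite{Yu}; we include a short
proof.

\begin{lemma}\label{lem:tail}
In a connected loopless plane multigraph, let $D$ be a multiset obtained by
choosing a spanning tree and one end of each edge outside it. Then there is
exactly one spanning tree $T$ with $D=\{e^-\mid e\notin T\}$.
\end{lemma}
\begin{proof}
We may assume that there are $h\ge2$ vertices. Let $D(v)$ be the multiplicity
of $v$ in $D$. Let $\Pi$ be the polytope of ways to split a unit mass on each
edge between its two ends so that every $v$ receives $D(v)+1-1/h$.

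A proper nonempty set of vertices receives a nonintegral mass. So at any point
of $\Pi$ the properly split edges connect all vertices. At an extreme point
they contain no cycle, since mass could be shifted round it in both
directions. They thus form a spanning tree $T$. From $T$ each vertex receives
a positive mass congruent to $-1/h$ modulo $1$. These masses add up to $h-1$,
so each equals $1-1/h$, and the unsplit edges give $D$. Conversely, any choice
of a tree and ends giving $D$ yields an extreme point: average, over all $h$
roots, the assignment of each tree edge to its end farther from the root.

The edges of $\Pi$ at such a point correspond to the $e\notin T$. Along one of
them, mass is shifted round the cycle in $T\cup\{e\}$, away from the chosen
end of $e$. Differences of points of $\Pi$ are real $1$-cycles, so signed area
defines an affine function on $\Pi$, nonconstant on every edge. It therefore
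has a unique minimum, which is the only extreme point where it increases along
all edges. That condition says that every chosen end is $e^-$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
Discard the $g_v$ fixed copies of each vertex $v$. We claim that what remains
of an element of $\Omega(\mu)$ arises from exactly one choice $(T,(D_e))$ such
that $e^+\notin D_e$ for all $e\notin T$.

Suppose it has $i_e$ points in the interior of $e$. These belong to $D_e$ for
every choice, and $i_e\le m_e$. Remove them, and replace $e$ by $m_e-i_e$
parallel edges drawn side by side. The points that are left satisfy the
hypothesis of Lemma \ref{lem:tail} on the new multigraph. A spanning tree of
this multigraph is a spanning tree $T$ of $G$ together with one copy of each
$e\in T$. For $e\notin T$, all copies have the tail $e^-$. For $e\in T$, the
copies on one side of the selected copy have one end of $e$ as tail, and those
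on the other side have the other end. Selecting a copy is thus the same as
distributing $m_e-1-i_e$ points between the two ends. The claim now follows
from Lemma \ref{lem:tail}.

The sum of $\q^{D_e}$ over multisets of size $m_e-1$ on the closed edge is
$A_e$. Over multisets of size $m_e$ that avoid $e^+$ it is
\[
\q^{m_ee^-}\qb{p_e+m_e-1}{m_e}_{\q^{d_e}}=A_er_e .
\]
Hence
\[
\sum_{D\in\Omega(\mu)}\q^D
=\prod_{v\ne0}\q^{g_vv}\prod_eA_e\;\sum_T\prod_{e\notin T}r_e .
\]
The edges outside $T$ form a spanning tree of the dual graph. Direct it
towards the outer face. If a bounded face is left through $e$, then the cycle
in $T\cup\{e\}$ encloses that face, so the face lies to the left of $e$. By
the directed matrix-tree theorem, the sum over $T$ equals $\det M$.
\end{proof}

\end{document}
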